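\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setenumerate[1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
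\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}

\title{Obstructions to uniform summability in $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
The $K$-homology of a $C^*$-algebra is called uniformly summable if, for some $p$, all of its classes have $p$-summable representatives over one dense subalgebra.
We give a $K$-theoretic obstruction to this property, which also applies to $\theta$-summability and to summability for any other ideal strictly smaller than the compact operators.
We use it to construct separable simple unital $C^*$-algebras, both purely infinite and monotracial, for which no such condition holds uniformly over any dense subalgebra.
In the opposite direction, we prove that every separable unital $C^*$-algebra is homotopy equivalent to one whose $K$-homology is uniformly summable with finite rank commutators.
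In particular, the degree of summability is not a homotopy invariant, which answers a question of Goffeng and Mesland.
\end{abstract}

\section*{Introduction}

A class in the $K$-homology of a $C^*$-algebra $A$ is represented by a Fredholm module $(\pi,H,F)$, and it determines an index map on the $K$-theory of $A$.
Connes showed how to compute this map by a cyclic cocycle, provided that the singular values of the commutators $[F,\pi(a)]$ decay fast enough for $a$ in a dense subalgebra $\A\subset A$ \cite[Chapter IV]{Con94}.
The two standard conditions are finite summability and the much weaker $\theta$-summability.

On a closed manifold, every $K$-homology class is $p$-summable over the smooth functions once $p$ exceeds the dimension.
Emerson and Nica \cite{EN18} isolated this property: the $K$-homology of $A$ is \emph{uniformly summable} if one dense subalgebra and one exponent serve for all classes.
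They proved it for the boundary crossed products and the reduced $C^*$-algebras of many hyperbolic groups.
It also holds for AF-algebras \cite{Rav12}, for the odd $K$-homology of Cuntz--Krieger algebras \cite{GM15}, and for the Ruelle algebras of irreducible Smale spaces \cite{Ger22}.
For recent work on finite summability for crossed products, see \cite{DGL26}.

Much less is known about failure.
A finitely summable spectral triple gives rise to a trace \cite{Con89}, but several of the algebras just listed are purely infinite, so traces do not obstruct anything in the bounded picture.
Goffeng and Mesland posed the problem of finding obstructions in that picture, and they asked whether the degree of summability is a homotopy invariant \cite[Introduction]{GM15}.
Gerontogiannis \cite[\S2.3]{Ger22} points out that, apart from some special counterexamples, no obstruction to uniform summability is known.
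This paper is concerned with the following question.

\begin{question}
What prevents the $K$-homology of a $C^*$-algebra from being uniformly summable? Can uniform summability fail for a simple $C^*$-algebra, and does it depend only on the homotopy type?
\end{question}

Our obstruction counts index maps.
For a $C^*$-subalgebra $B\subset A$ and $i\in\{0,1\}$, we write
\[
\Ind^i(A,B) := \operatorname{im}\big(K^i(A)\to\operatorname{Hom}(K_i(B),\Z)\big).
\]
By a \emph{proper ideal} we mean a non-zero two-sided ideal $\J$ of the bounded operators which is strictly smaller than the compact operators.
A Fredholm module is \emph{$\J$-summable over} a subset $S\subset A$ if $[F,\pi(s)]\in\J$ for all $s\in S$.

\begin{main}
\label{main:obstruction}
Let $A$ be a separable unital $C^*$-algebra, let $S\subset A$ be a finite self-adjoint subset, and let $B=C^*(1,S)$.
For $i\in\{0,1\}$, the following are equivalent:
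\begin{enumerate}
\item the group $\Ind^i(A,B)$ is countable;
\item there is a proper ideal $\J$ such that every element of $\Ind^i(A,B)$ is the index map of a Fredholm module over $A$ which is $\J$-summable over $S$.
\end{enumerate}
\end{main}

Thus, if the $K$-homology of $A$ is uniformly summable over $\A$, then a finite subset of $\A$ can see only countably many index maps.
It is not enough for $A$ itself to have uncountably many index maps, as this already happens for AF-algebras.

To rule out all dense subalgebras at once, we need a finite subset of $A$ of which \emph{every} small perturbation sees uncountably many index maps.
The difficulty is that the Fredholm modules responsible for uncountability almost commute with this subset, so that a small perturbation may well lose sight of any given one of them.
We therefore arrange these modules as the links of long chains, and we show that every perturbation has to detect \emph{some} link.
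In a simple algebra there is much more room for perturbations, and there we control the chains by means of Kazhdan projections.
This gives our main result.

\begin{main}
\label{main:examples}
There exist separable unital $C^*$-algebras $A$ with the following property: for every dense $*$-subalgebra $\A\subset A$ and every proper ideal $\J$, some class in $K^0(A)$ has no representative which is $\J$-summable over $\A$.
The algebra $A$ can be chosen to be of any one of the following kinds:
\begin{enumerate}
\item type I;
\item simple and purely infinite;
\item simple, with stable rank one and a unique tracial state.
\end{enumerate}
\end{main}

The obstruction of Theorem~\ref{main:obstruction} refers to subalgebras of $A$.
Our last result shows that it cannot be replaced by any homotopy invariant of $A$.

\begin{main}
\label{main:homotopy}
Every separable unital $C^*$-algebra $A$ is homotopy equivalent to a separable unital $C^*$-algebra $A'$ with a dense $*$-subalgebra over which every class in $K^*(A')$ has a representative with finite rank commutators.
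Neither uniform summability nor the degree of summability is a homotopy invariant, and the latter fails to be invariant even among type I algebras.
\end{main}

To our knowledge, the literature contains two earlier failures of uniform summability.
Puschnigg \cite{Pus11} proved that no non-zero $K$-homology class of the reduced $C^*$-algebra of a higher rank lattice is finitely summable over the group ring. This is a statement about one prescribed dense subalgebra.
Goffeng and Mesland \cite[Lemma 6]{GM15} found a class over $\bigoplus_j C(S^{2j-1})$ which is not finitely summable over any dense subalgebra. Their argument uses central projections to separate spheres of growing dimension.
Both results concern Schatten ideals, whereas Theorem~\ref{main:examples} covers all dense subalgebras of a simple algebra and all proper ideals.
We stress that the class in Theorem~\ref{main:examples} depends on $\A$ and $\J$: we obstruct uniform summability, and make no claim about one fixed class.
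Moreover, our simple examples are not exact, and we do not decide the case of simple exact algebras.

Several of our tools are classical.
The rotation in Proposition~\ref{prop:small} is a form of Berg's gradual interchange \cite{Ber75}, and its conclusion is closely related to the separability of the topology on $K$-homology studied in \cite{Dad05,WY20}.
Infinite direct sums of Fredholm modules were already used against summability in \cite{GM15}.
The type I example is built from Voiculescu's unitaries \cite{Voi83} and the winding number of Kazhdan \cite{Kaz82} and Exel--Loring \cite{EL89}.
Kazhdan projections for tensor products of finite-dimensional representations were used by Wassermann \cite{Was91} to construct non-exact algebras.
The passage to simple algebras relies on theorems of Pimsner \cite{Pim97}, Kumjian \cite{Kum04}, and Dykema \cite{Dyk99}.

The paper is organised as follows.
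In Section~\ref{sec:modules} we bound the index pairing in terms of singular values.
Section~\ref{sec:obstruction} produces Fredholm modules with small commutators and proves Theorem~\ref{main:obstruction} (see Theorem~\ref{thm:obstruction} and Proposition~\ref{prop:converse}).
In Section~\ref{sec:chains} we introduce chain algebras and prove Theorem~\ref{main:examples} (see Theorems~\ref{thm:typeI} and~\ref{thm:simple}).
Section~\ref{sec:homotopy} contains the proof of Theorem~\ref{main:homotopy} (see Theorem~\ref{thm:homotopy} and Corollary~\ref{coro:homotopy}).

\subsubsection*{Notation and conventions}

The letters $A$, $B$, and $C$ stand for separable unital $C^*$-algebras, and inclusions between them are unital.
Hilbert spaces are separable, and $\B(H)$ and $\K(H)$ denote the bounded and the compact operators on $H$.
If $H$ is $\Z_2$-graded, then $H^\op$ is $H$ with the opposite grading; in the ungraded case $H^\op=H$.

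For a compact operator $T$ and $n\geq0$, the singular value $\mu_n(T)$ is the distance from $T$ to the operators of rank at most $n$. This distance is attained.
By \cite{Cal41}, a proper ideal $\J$ contains the finite rank operators, and
\begin{equation}
\label{eq:Calkin}
Z\in\J \ \text{ and } \ \mu_n(R)\leq\mu_n(Z) \text{ for all large } n \quad\Longrightarrow\quad R\in\J .
\end{equation}
In particular, membership of $\J$ makes sense on every Hilbert space.
Finite summability corresponds to the Schatten ideals, and $\theta$-summability to the ideal defined by $\mu_n(T)=O((\log n)^{-1/2})$.

\section{Summable Fredholm modules}
\label{sec:modules}

We refer to \cite[Chapter 8]{HR00} for analytic $K$-homology.
An \emph{odd Fredholm module} $(\pi,H,F)$ over $A$ consists of a (not necessarily unital) representation $\pi$ on $H$ and an operator $F\in\B(H)$ such that $\pi(a)(F-F^*)$, $\pi(a)(F^2-1)$, and $[F,\pi(a)]$ are compact for all $a\in A$.
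For an \emph{even} module, $H=H_+\oplus H_-$ is graded, $\pi$ is even, and $F$ is odd.
These modules represent the classes in $K^1(A)$ and $K^0(A)$, respectively.

\begin{defn}
\label{defn:uniform}
Let $\J$ be a proper ideal and $\A\subset A$ a dense $*$-subalgebra.
The group $K^i(A)$ is \emph{uniformly $\J$-summable over $\A$} if each of its classes has a representative $(\pi,H,F)$ with $[F,\pi(a)]\in\J$ for all $a\in\A$.
\end{defn}

\begin{remark}
The definitions in \cite{EN18,GM15,Ger22} also impose conditions on $F-F^*$ and $F^2-1$.
Omitting these only strengthens our negative results.
The modules in our positive results of Section~\ref{sec:homotopy} have $F=F^*$ and $F^2-1$ of finite rank, so they satisfy these conditions as well.
\end{remark}

\subsection{Normal forms}

We call a module \emph{normalised} if $F$ is a self-adjoint unitary and, in the odd case, $\pi$ is unital.
Normalising a module changes $F$ by a compact operator, which may destroy summability.
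We therefore call $(\pi,H,F)$ \emph{almost normalised} if there is a normalised module $(\pi,H,F_0)$ such that $F-F_0$ is compact and $\|F-F_0\|\leq\frac1{10}$.

\begin{lem}
\label{lem:normal}
Let $x\in K^i(A)$ be the class of $(\pi,H,F)$.
\begin{enumerate}
\item The class $x$ has a representative $(\pi_1,H_1,F_1)$ with $\pi_1$ unital, $F_1=F_1^*$, and $F_1^2-1$ of finite rank.
\item The class $x$ has a normalised representative.
\item If $(\pi,H,F)$ is $\J$-summable over $S$, then $x$ has an almost normalised representative which is $\J$-summable over $S\cup\{1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Compressing to $\pi(1)H$ preserves the class and replaces each commutator by its compression.
So we may assume that $\pi$ is unital.
Then $F_1:=\sgn(F+F^*)$, with $\sgn(0)=0$, differs from $F$ by a compact operator, and $1-F_1^2$ is the projection onto a finite-dimensional subspace $N$. This proves (1).

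In the odd case we put $F_0:=F_1+(1-F_1^2)$.
In the even case we extend $\pi$ and $F$ by zero to $H\oplus N^\op$, and we let $F_0$ be equal to $F_1$ on $H\ominus N$ and to the flip on $N\oplus N^\op$. This proves (2).
For (3), we subtract from $F$ a finite rank operator (odd, in the even case) which is within $\frac1{10}$ of the compact operator $F-F_0$.
All commutators then change by finite rank operators.
\end{proof}

\subsection{An estimate for the index pairing}

We write $P_0(A)$ for the set of projections, and $P_1(A)$ for the set of unitaries, in the matrix algebras $A\otimes M_d$, $d\geq1$.
We use the same symbols for $\pi$ and $F$ and their amplifications to $H\otimes\C^d$.
Let $(\pi,H,F)$ be normalised with class $x\in K^i(A)$, and let $w\in P_i(A)$.
For $i=0$, the pairing $\la w,x\ra$ is the graded dimension of the kernel of $\pi(w)F\pi(w)$ on the range of $\pi(w)$.
For $i=1$, it is the index of $P\pi(w)P$ on the range of $P:=\frac12(1+F)$.

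\begin{lem}
\label{lem:index}
In this situation, if $\mu_n([F,\pi(w)])<1$, then $|\la w,x\ra|\leq n$.
\end{lem}
\begin{proof}
If $\mu_n(T)<1$, then a subspace on which $\|Tv\|\geq\|v\|$ has dimension at most $n$.
For $i=0$, suppose that $v=\pi(w)v$ and $\pi(w)Fv=0$. Then $[F,\pi(w)]v=Fv$, so the kernel in question has dimension at most $n$.
For $i=1$, suppose that $v=Pv$ and $P\pi(w)v=0$. Then $[F,\pi(w)]v=-2\pi(w)v$, so the kernel of $P\pi(w)P$ has dimension at most $n$.
The same holds for the cokernel, because $[F,\pi(w^*)]=-[F,\pi(w)]^*$.
\end{proof}

The point of the next estimate is that its constants do not depend on the module.

\begin{prop}
\label{prop:estimate}
Suppose that $B$ is generated by a finite self-adjoint set $S$ containing $1$, and let $w\in P_i(B)$.
There exist $\delta>0$ and $r\in\N$ such that, for every almost normalised module $(\pi,H,F)$ with class $x\in K^i(B)$ and every $n\geq0$,
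\[
\max_{s\in S}\mu_n\big([F,\pi(s)]\big)\leq\delta \quad\Longrightarrow\quad |\la w,x\ra|\leq rn .
\]
\end{prop}
\begin{proof}
Let $w\in B\otimes M_d$, and choose a polynomial $w'$ in the elements of $S$, with coefficients in $M_d$, such that $\|w-w'\|\leq\frac1{10}$.
By the Leibniz rule there are $l\geq1$ and $L>0$, depending only on $w'$, such that $[F,\pi(w')]$ is a sum of $l$ terms of the form
\[
X\big([F,\pi(s)]\otimes1_d\big)Y, \qquad s\in S, \quad \|X\|\,\|Y\|\leq L .
\]
Put $\delta:=(2lL)^{-1}$ and $r:=ld$.
Under the hypothesis, $[F,\pi(w')]$ is within $\frac12$ of an operator of rank at most $rn$.
With $F_0$ as in the definition of an almost normalised module, we have
\[
[F_0,\pi(w)] = [F,\pi(w')] + [F,\pi(w-w')] - [F-F_0,\pi(w)] .
\]
The last two terms have norms at most $0.22$ and $0.2$.
Hence $\mu_{rn}([F_0,\pi(w)])<1$, and Lemma~\ref{lem:index} applies.
\end{proof}

\section{The obstruction}
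\label{sec:obstruction}

\subsection{Modules with small commutators}

\begin{defn}
A \emph{null sequence} over $A$ is a sequence of normalised Fredholm modules $(\pi_j,H_j,F_j)$, all of the same parity, such that $\|[F_j,\pi_j(a)]\|\to0$ for every $a\in A$.
\end{defn}

Null sequences can be summed with arbitrary multiplicities.

\begin{lem}
\label{lem:sum}
Let $x_j\in K^i(A)$ be the classes of a null sequence.
\begin{enumerate}
\item For each $\xi\in K_i(A)$, we have $\la\xi,x_j\ra=0$ for all large $j$.
\item For any integers $N_j\geq0$, there is a class $x\in K^i(A)$ such that $\la\xi,x\ra=\sum_jN_j\la\xi,x_j\ra$ for all $\xi\in K_i(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) follows from Lemma~\ref{lem:index} with $n=0$.
For (2), consider the direct sum in which the $j$-th module is repeated $N_j$ times.
Its commutators are direct sums of compact operators whose norms tend to zero, so it is a normalised Fredholm module.
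The kernels defining the pairing are the direct sums of the corresponding kernels for the summands, which gives the formula.
\end{proof}

We now show that an uncountable supply of index maps always yields a null sequence.
Among uncountably many modules, two must nearly agree on the part of the Hilbert space where their commutators are large, and a quasicentral approximate unit allows us to cancel that part in their difference.

\begin{prop}
\label{prop:small}
Let $B\subset A$, and suppose that $\Ind^i(A,B)$ is uncountable.
Then there is a null sequence over $A$ each of whose members has a non-zero index map on $K_i(B)$.
\end{prop}
\begin{proof}
Fix a finite set $G\subset A$ and $\varepsilon>0$.
It suffices to find a normalised module with non-zero index map on $K_i(B)$, whose commutators with the elements of $G$ have norm at most $4\varepsilon$.
Indeed, $A$ is separable, and $a\mapsto[F,\pi(a)]$ has norm at most $2$ for every normalised module.

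For each element of $\Ind^i(A,B)$, choose a normalised module over $A$ which induces it.
Up to unitary equivalence, there are only countably many possibilities for $H$ and $F$ (together with the grading, if $i=0$).
We may thus assume that we have an uncountable family of modules $(\pi,H,F)$, with the same $H$ and $F$, and with pairwise distinct index maps on $K_i(B)$.

Let $\mathcal E$ be the set of compact positive contractions on $H$ which commute with $F$ (and with the grading), and fix a countable norm-dense subset $\mathcal E_0\subset\mathcal E$.
For $e\in\mathcal E$ we write $c:=(1-e^2)^{1/2}$.
We claim that for each $\pi$ in our family there is $e\in\mathcal E_0$ such that
\begin{equation}
\label{eq:quasicentral}
\|[e,\pi(a)]\|<\varepsilon, \qquad \|[c,\pi(a)]\|<\varepsilon, \qquad \|c\,[F,\pi(a)]\|<\varepsilon \qquad (a\in G).
\end{equation}
To see this, take an approximate unit for $\K(H)$ which is quasicentral for $\pi(A)$, for $F$, and for the grading operator \cite{Arv77}.
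Averaging its conjugates over the finite group generated by $F$ and the grading operator, we obtain such an approximate unit inside $\mathcal E$.
Since $[F,\pi(a)]$ is compact, its members eventually satisfy \eqref{eq:quasicentral}.
The conditions are open in $e$, so the claim follows.

Uncountably many members of the family share the same $e\in\mathcal E_0$.
The tuples $(\pi(a)e)_{a\in G}$ lie in the separable space $\K(H)^G$, so two distinct members $\pi$ and $\pi'$ among them satisfy $\|(\pi(a)-\pi'(a))e\|<\varepsilon$ for all $a\in G$.
Let $x$ and $x'$ be their classes.
On $H\oplus H^\op$ we consider the representation $\pi\oplus\pi'$ and the operator
\[
\widetilde F := \begin{pmatrix} cF & e \\ e & -cF \end{pmatrix}.
\]
Since $c$, $e$, and $F$ commute, $\widetilde F$ is a self-adjoint unitary (which is odd if $i=0$).
It differs from $F\oplus-F$ by a compact operator.
We have therefore obtained a normalised module with class $x-x'$, whose index map on $K_i(B)$ is non-zero.
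The first row of its commutator with $a\in G$ has the entries
\begin{align*}
[cF,\pi(a)] &= c\,[F,\pi(a)]+[c,\pi(a)]F, \\
e\pi'(a)-\pi(a)e &= [e,\pi'(a)]+(\pi'(a)-\pi(a))e .
\end{align*}
Both have norm less than $2\varepsilon$, and the same holds for the second row.
Hence the commutator has norm at most $4\varepsilon$.
\end{proof}

\subsection{Counting index maps}

\begin{thm}
\label{thm:obstruction}
Let $S\subset A$ be a finite self-adjoint subset, let $B=C^*(1,S)$, and suppose that $\Ind^i(A,B)$ is uncountable.
For every proper ideal $\J$ there is a class $x\in K^i(A)$ whose index map on $K_i(B)$ is not induced by any Fredholm module over $B$ which is $\J$-summable over $S$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:normal}(3), we may assume that $1\in S$, and we need only consider almost normalised modules.
Proposition~\ref{prop:small} provides a null sequence with classes $x_j$, and elements $w_j\in P_i(B)$ with $\la w_j,x_j\ra\neq0$.
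Using Lemma~\ref{lem:sum}(1), we pass to a subsequence such that $\la w_j,x_l\ra=0$ whenever $l>j$.
Let $\delta_j$ and $r_j$ be the constants which Proposition~\ref{prop:estimate} associates to $w_j$.

Pick a compact operator $R\notin\J$, and integers $n_1<n_2<\cdots$ such that $\mu_{n_j}(R)\leq\delta_{j+1}$.
Since $\la w_j,x_j\ra\neq0$, we can choose $N_j\in\N$ recursively such that
\[
\Big|\sum_{l\leq j}N_l\la w_j,x_l\ra\Big|>r_jn_j .
\]
For these multiplicities, the class $x$ of Lemma~\ref{lem:sum}(2) satisfies $|\la w_j,x\ra|>r_jn_j$ for all $j$.

Now let $(\pi,H,F)$ be an almost normalised module over $B$ with the same index map as $x$, and put
\[
Z:=\sum_{s\in S}\big|[F,\pi(s)]\big| .
\]
We have $\mu_n(Z)\geq\mu_n([F,\pi(s)])$ for all $n$ and $s$, so Proposition~\ref{prop:estimate} yields $\mu_{n_j}(Z)>\delta_j$.
For $j\geq2$ and $n_{j-1}\leq n\leq n_j$, it follows that
\[
\mu_n(Z)\geq\mu_{n_j}(Z)>\delta_j\geq\mu_{n_{j-1}}(R)\geq\mu_n(R) .
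\]
By \eqref{eq:Calkin} we conclude that $Z\notin\J$, and so $[F,\pi(s)]\notin\J$ for some $s\in S$.
\end{proof}

This proves the implication (2)$\Rightarrow$(1) of Theorem~\ref{main:obstruction}.
The converse follows from the next observation, applied to the commutators with $S$ of one Fredholm module for each index map.

\begin{prop}
\label{prop:converse}
Every countable set of compact operators is contained in a proper ideal.
\end{prop}
\begin{proof}
By forming a weighted direct sum, we see that the set lies in the ideal generated by a single compact operator $R$ of infinite rank.
For each $T$ in this ideal there are $k\geq1$ and $L>0$ such that $\mu_{kn}(T)\leq L\mu_n(R)$ for all $n$.
A compact operator $T$ with $\mu_n(T)=\mu_{\lfloor\sqrt n\rfloor}(R)^{1/2}$ satisfies $\mu_{kn}(T)\geq\mu_n(R)^{1/2}$ for all $n\geq k$, and hence does not belong to the ideal.
\end{proof}

We will use Theorem~\ref{thm:obstruction} in the following form.

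\begin{coro}
\label{coro:obstruction}
Suppose that a dense $*$-subalgebra $\A\subset A$ contains a finite set $S$ for which $\Ind^i(A,C^*(1,S))$ is uncountable.
Then $K^i(A)$ is not uniformly $\J$-summable over $\A$ for any proper ideal $\J$.
\end{coro}

\section{Chain algebras}
\label{sec:chains}

\subsection{Chains and their links}

Let $\Sigma$ be a non-empty finite set.
For each $k$ in an infinite set of positive integers, suppose we are given integers $d_k,m_k\geq1$ and unitaries $U_{k,s}\in M_{d_k}$ for $s\in\Sigma$.
Consider the $C^*$-algebraic product
\[
\prod_k\ \bigoplus_{j=0}^{m_k}M_{d_k},
\]
with coordinate representations $\rho_{k,j}$.
We write $z_k$ for the unit of the $k$-th factor, and $I$ for the ideal of elements $a$ with $\|z_ka\|\to0$.
We define unitaries $u_s$ and a self-adjoint element $h$ by
\[
\rho_{k,j}(u_s):=U_{k,s}, \qquad \rho_{k,j}(h):=\frac{j}{m_k}\,1 .
\]

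\begin{defn}
The \emph{chain algebra} of these data is the separable unital $C^*$-algebra $C$ generated by $I$, $h$, and the $u_s$.
We call $\rho_{k,0},\dots,\rho_{k,m_k}$ a \emph{chain of length $m_k$}.
Its \emph{links} are the classes
\[
y_{k,j}:=[\rho_{k,j}]-[\rho_{k,j-1}]\in K^0(C), \qquad 1\leq j\leq m_k .
\]
If $B$ and $C$ are subalgebras of $A$, we say that $B$ \emph{detects} the link $y_{k,j}$ if there are $\xi\in K_0(C)$ and $\eta\in K_0(B)$, with the same image in $K_0(A)$, such that $\la\xi,y_{k,j}\ra\neq0$.
\end{defn}

\begin{lem}
\label{lem:links}
Let $C\subset A$ be a chain algebra such that the restriction map $K^0(A)\to K^0(C)$ is surjective.
If $B\subset A$ detects links in arbitrarily long chains, then $\Ind^0(A,B)$ is uncountable.
\end{lem}
\begin{proof}
Choose detected links $y_n=y_{k_n,j_n}$ with $m_{k_n}\to\infty$, and let $\xi_n$ and $\eta_n$ be as in the definition.
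The link $y_{k,j}$ is the class of the normalised even module given by $\rho_{k,j}\oplus\rho_{k,j-1}$ and the flip.
Its commutator with $a\in C$ has norm $\|\rho_{k,j}(a)-\rho_{k,j-1}(a)\|$.
The elements $a$ for which this norm tends to zero along our sequence form a $C^*$-subalgebra of $C$, and this subalgebra contains $I$, $h$, and the $u_s$.
Thus the $y_n$ are the classes of a null sequence over $C$.
By Lemma~\ref{lem:sum}(1), we may assume after passing to a subsequence that $\la\xi_n,y_l\ra=0$ for $l>n$.

For $\Lambda\subset\N$, let $y_\Lambda\in K^0(C)$ be the class given by Lemma~\ref{lem:sum}(2) for the multiplicities $N_l=1_\Lambda(l)$, and choose $x_\Lambda\in K^0(A)$ which restricts to $y_\Lambda$.
Then
\[
\la\eta_n,x_\Lambda\ra=\la\xi_n,y_\Lambda\ra=\sum_{l\in\Lambda,\ l\leq n}\la\xi_n,y_l\ra .
\]
If $\Lambda\neq\Lambda'$ and $n$ is the least element of their symmetric difference, we find that $\la\eta_n,x_\Lambda\ra\neq\la\eta_n,x_{\Lambda'}\ra$.
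So the classes $x_\Lambda$ have pairwise distinct index maps on $K_0(B)$.
\end{proof}

\subsection{A type I example}

For $k\geq100$, put $d_k=m_k=k$ and $\Sigma=\{1,2\}$, and let $U_{k,1}$ and $U_{k,2}$ be the clock and shift matrices, so that
\[
U_{k,1}U_{k,2}U_{k,1}^*U_{k,2}^*=e^{2\pi i/k} .
\]
For the resulting chain algebra $C$, the quotient $C/I$ is commutative. Hence $C$ is of type I.

\begin{thm}
\label{thm:typeI}
For this algebra, $K^0(C)$ is not uniformly $\J$-summable over $\A$ for any dense $*$-subalgebra $\A\subset C$ and any proper ideal $\J$.
\end{thm}
\begin{proof}
Choose $a_1,a_2\in\A$ and a self-adjoint $h'\in\A$ within $\frac1{100}$ of $u_1$, $u_2$, and $h$, respectively, and let $B:=C^*(1,a_1,a_2,h')$.
By Lemma~\ref{lem:links} and Corollary~\ref{coro:obstruction}, it suffices to show that $B$ detects a link in every chain.

For $t\in[0,1]$, let $v_{s,t}$ be the unitary in the polar decomposition of the invertible element $(1-t)u_s+ta_s$. Then $\|v_{s,t}-u_s\|\leq\frac2{100}$.
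The unitaries $g_t:=v_{1,t}v_{2,t}v_{1,t}^*v_{2,t}^*$ therefore satisfy $\|g_t-1\|\leq\frac{2\pi+8}{100}<1$, and their principal logarithms depend continuously on $t$.
Since $\det\rho_{k,j}(g_t)=1$, the number
\[
\frac1{2\pi i}\Tr\rho_{k,j}(\log g_t)
\]
is an integer. It equals $1$ for $t=0$, and hence for all $t$.
Moreover, $g_1\in B$, and $\log g_1\in I$ because $C/I$ is commutative.

Let $f$ be a continuous function which is $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$.
Then $\rho_{k,0}(f(h'))=0$ and $\rho_{k,k}(f(h'))=1$.
So the element $b:=\frac1{2\pi i}f(h')\log g_1$ of $B\cap I$ satisfies
\[
\Tr\rho_{k,0}(b)=0, \qquad \Tr\rho_{k,k}(b)=1 .
\]
For each $k$ there is thus an index $j$ such that the bounded functional $\Tr\rho_{k,j}-\Tr\rho_{k,j-1}$ is non-zero on $B\cap I$.
The spectrum of a self-adjoint element of $I$ can accumulate only at zero, so $B\cap I$ is the closed linear span of its projections.
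Hence $\la q,y_{k,j}\ra\neq0$ for some projection $q\in B\cap I$, as required.
\end{proof}

\subsection{Kazhdan projections}
\label{sec:Kazhdan}

The previous proof depends on $I$ being an ideal.
In order to pass to simple algebras, we need a way of isolating a single chain which survives in a larger algebra.

Let $\Gamma=\mathrm{SL}_3(\Z)$, with a finite generating set $\Sigma$.
Since $\Gamma$ has property (T) \cite{BHV08}, there is $\kappa\in(0,1)$ such that, for every unitary representation $\sigma$ of $\Gamma$, the operator
\begin{equation}
\label{eq:Laplacian}
1-\frac1{|\Sigma|}\sum_{s\in\Sigma}\Real\sigma(s)
\end{equation}
has spectrum in $\{0\}\cup[\kappa,2]$. Its kernel is the space of invariant vectors.
Being infinite and residually finite, $\Gamma$ has a sequence of pairwise inequivalent irreducible representations $\sigma_k\colon\Gamma\to U(d_k)$.
We put $U_{k,s}:=\sigma_k(s)$, and we choose the lengths $m_k$ such that \emph{each positive integer occurs infinitely often}.
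For the rest of this section, $C$ denotes the chain algebra of these data.

Writing $\overline{U}$ for the complex conjugate of a matrix $U$, we define
\begin{equation}
\label{eq:Delta}
\Delta_k:=1-\frac1{|\Sigma|}\sum_{s\in\Sigma}\Real\big(u_s\otimes\overline{U_{k,s}}\big)\in C\otimes M_{d_k} .
\end{equation}
The image of $\Delta_k$ under $\rho_{l,j}\otimes\mathrm{id}$ is the operator \eqref{eq:Laplacian} for $\sigma=\sigma_l\otimes\overline{\sigma_k}$.
Hence $\Delta_k$ has spectrum in $\{0\}\cup[\kappa,2]$.
Fix a continuous real function $f$ which is $1$ on $(-\infty,\frac\kappa3]$ and $0$ on $[\frac{2\kappa}3,\infty)$, and consider the projection $p_k:=f(\Delta_k)$.
By Schur's lemma, $(\rho_{l,j}\otimes\mathrm{id})(p_k)$ has rank one if $l=k$, and it vanishes otherwise.
Denoting the non-zero coordinates of $p_k$ by $p_{k,0},\dots,p_{k,m_k}\in I\otimes M_{d_k}$, we obtain
\begin{equation}
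\label{eq:corner}
p_k\leq z_k\otimes1, \qquad
p_k(C\otimes M_{d_k})p_k=\bigoplus_{j=0}^{m_k}\C\,p_{k,j}, \qquad
p_k(h\otimes1)p_k=\sum_{j=0}^{m_k}\frac j{m_k}\,p_{k,j} .
\end{equation}

\begin{defn}
\label{defn:admissible}
An inclusion $C\subset A$ is \emph{admissible} if
\begin{enumerate}
\item the restriction map $K^0(A)\to K^0(C)$ is surjective;
\item $\dist(z_kaz_k,C)\to0$ as $k\to\infty$, for every $a\in A$.
\end{enumerate}
\end{defn}

Note that if $C\subset A$ is admissible, then so is $C\subset A_1$ for every intermediate $C^*$-algebra $A_1$.

\begin{prop}
\label{prop:detect}
Let $C\subset A$ be admissible.
Then every dense $*$-subalgebra $\A\subset A$ contains a finite set $S$ such that $B=C^*(1,S)$ detects links in chains of every length.
\end{prop}
\begin{proof}
In order to treat all $k$ simultaneously, we work in the closed linear span $\M\subset\prod_k(A\otimes M_{d_k})$ of the sequences $(a\otimes V_k)_k$, where $a\in A$, $V_k\in M_{d_k}$, and $\sup_k\|V_k\|<\infty$.
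This is a unital $C^*$-algebra, and we identify $a\in A$ with $(a\otimes1)_k$.
It contains $\Delta:=(\Delta_k)_k$ and hence $p:=f(\Delta)=(p_k)_k$.

We claim that every $Y=(Y_k)_k\in\M$ satisfies
\begin{equation}
\label{eq:excision}
\dist\Big(p_kY_kp_k,\ \bigoplus_j\C\,p_{k,j}\Big)\to0 \qquad (k\to\infty).
\end{equation}
By linearity and continuity, it suffices to check this for $Y_k=a\otimes V_k$.
In that case $p_kY_kp_k=p_k(z_kaz_k\otimes V_k)p_k$, and the claim follows from \eqref{eq:corner} and condition (2) of Definition~\ref{defn:admissible}.

Given $a_s\in\A$ for $s\in\Sigma$, we define $\Delta'\in\M$ by replacing $u_s$ by $a_s$ in \eqref{eq:Delta}, and we put $p':=f(\Delta')$.
We have $\|\Delta'-\Delta\|\leq\max_s\|a_s-u_s\|$.
If the $a_s$ are close enough to the $u_s$, then $p'$ is a projection which is as close to $p$ as we wish, and so $p'=WpW^*$ for a unitary $W\in\M$ which is as close to $1$ as we wish.
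We can therefore choose the $a_s$, the unitary $W$, and a self-adjoint $h'\in\A$ such that
\begin{equation}
\label{eq:close}
p'=WpW^*, \qquad \|W^*h'W-h\|<\tfrac18 .
\end{equation}
Let $S$ consist of $h'$, the $a_s$, and their adjoints, and let $B=C^*(1,S)$.
Then $p'_k\in B\otimes M_{d_k}$ for all $k$.

Consider the self-adjoint element $X:=pW^*h'Wp\in\M$.
By \eqref{eq:excision}, there are real numbers $t_{k,j}$ such that
\[
\varepsilon_k:=\|X_k-D_k\|\to0, \qquad\text{where } D_k:=\sum_jt_{k,j}\,p_{k,j} .
\]
Fix $m\geq1$.
Infinitely many chains have length $m$, so we can choose $k$ with $m_k=m$ and $\varepsilon_k<\frac1{8m}$.
From \eqref{eq:corner} and \eqref{eq:close} we get $|t_{k,j}-\frac jm|<\frac14$ for all $j$.
In particular $t_{k,0}<\frac14$ and $t_{k,m}>\frac34$, and at most $m-1$ of the numbers $t_{k,j}$ lie in $(\frac14,\frac34)$.
This interval therefore has an open subinterval of length $\frac1{2m}$ which contains none of them.
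Let $\beta$ be its midpoint, and let $\chi$ be the indicator function of $(\beta,\infty)$.

The spectrum of $D_k$ is contained in $\{0,t_{k,0},\dots,t_{k,m}\}$, so its distance to $\beta$ is at least $\frac1{4m}>\varepsilon_k$.
Hence $\beta$ is not in the spectrum of any element of the line segment from $D_k$ to $X_k$, and the projections $\chi(D_k)$ and $\chi(X_k)$ are homotopic in $A\otimes M_{d_k}$.
We have
\[
\chi(D_k)=\sum_{j:\ t_{k,j}>\beta}p_{k,j}\in C\otimes M_{d_k}, \qquad
W_k\,\chi(X_k)\,W_k^*=\chi\big(p'_k(h'\otimes1)p'_k\big)\in B\otimes M_{d_k} .
\]
These two projections define classes $\xi\in K_0(C)$ and $\eta\in K_0(B)$ with the same image in $K_0(A)$.
Finally, since $t_{k,0}<\beta<t_{k,m}$, there is an index $j$ with $t_{k,j-1}<\beta<t_{k,j}$.
For this index we have $\la\xi,y_{k,j}\ra=1$, so $B$ detects $y_{k,j}$.
\end{proof}

\subsection{Simple examples}

It remains to find admissible inclusions of $C$ into simple algebras.
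Let $\lambda$ be a faithful unital representation of $C$ on a Hilbert space $H$, and let $C$ act on the Hilbert $C$-module $E:=H\otimes C$ by $\lambda\otimes1$.
The Toeplitz--Pimsner algebra $\T_\lambda$ is the $C^*$-algebra on the Fock module $\bigoplus_{n\geq0}E^{\otimes_Cn}$ generated by $C$ and the creation operators $T_\xi$, $\xi\in E$.
It is separable and unital, and we have
\[
T_\xi^*T_\eta=\la\xi,\eta\ra_C, \qquad aT_\xi b=T_{a\xi b} \qquad (a,b\in C).
\]
We will use the following three results.
\begin{itemize}
\item The inclusion $C\subset\T_\lambda$ is a $KK$-equivalence \cite[Theorem 4.4]{Pim97}.
\item If $\lambda(C)\cap\K(H)=0$, then $\T_\lambda$ is simple and purely infinite \cite[Proposition 2.1 and Theorem 2.8]{Kum04}.
\item Consider two unital $C^*$-algebras with faithful tracial states, where the first is different from $\C$, and the second has a unital commutative subalgebra on which the trace is given by a measure without atoms.
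Their reduced free product is simple, and it has stable rank one and a unique tracial state \cite[Theorem 2]{Dyk99}.
\end{itemize}

\begin{lem}
\label{lem:Pimsner}
The inclusion $C\subset\T_\lambda$ is admissible.
\end{lem}
\begin{proof}
The first condition holds by Pimsner's theorem.
For the second, the relations above show that $\T_\lambda$ is the closed linear span of $C$ and the words
\[
w=T_{\xi_1}\cdots T_{\xi_r}T_{\eta_1}^*\cdots T_{\eta_l}^*, \qquad r+l\geq1 .
\]
The projections $z_k$ are mutually orthogonal, so $\lambda(z_k)\to0$ strongly, and hence $\|z_kT_\xi\|=\|z_k\xi\|\to0$ for every $\xi\in E$.
Each word $w$ begins with some $T_\xi$ or ends with some $T_\eta^*$, and therefore $\|z_kwz_k\|\to0$.
Since $z_kCz_k\subset C$, the second condition follows.
\end{proof}

\begin{thm}
\label{thm:simple}
There is a separable simple unital $C^*$-algebra $A$ such that $K^0(A)$ is not uniformly $\J$-summable over $\A$ for any dense $*$-subalgebra $\A\subset A$ and any proper ideal $\J$.
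We may take $A$ to be purely infinite, or to have stable rank one and a unique tracial state.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:detect}, Lemma~\ref{lem:links}, and Corollary~\ref{coro:obstruction}, the statement about summability holds for every admissible inclusion $C\subset A$.
By Lemma~\ref{lem:Pimsner}, it thus holds whenever $C\subset A\subset\T_\lambda$.
If $\lambda$ has infinite multiplicity, then $A=\T_\lambda$ is simple and purely infinite by Kumjian's theorem.

For the second example we use Shlyakhtenko's description of free products by creation operators \cite{Shl98} (see also \cite[\S3]{Kum04}).
A convex combination of the normalised traces of all the $\rho_{k,j}$, with strictly positive weights, is a faithful tracial state $\tau$ on $C$.
Let $\lambda$ be its GNS representation, with cyclic vector $\Omega\in H$.
Inducing the Fock module along $\lambda$, we obtain a faithful representation of $\T_\lambda$ on $\bigoplus_{n\geq1}H^{\otimes n}$.
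Here $C$ acts on the first tensor factor, and the isometry $\ell:=T_{\Omega\otimes1}$ acts by $\zeta\mapsto\Omega\otimes\zeta$.
Let $\varphi$ be the vector state of $\Omega\in H$, and put
\[
A:=C^*(C,\ell+\ell^*) .
\]

We have $\ell^*a\ell=\tau(a)$ for $a\in C$.
Consider an alternating product of elements of $\ker\tau$ and words $\ell^r\ell^{*l}$ with $r+l\geq1$.
It vanishes unless all factors $\ell$ precede all factors $\ell^*$, and in the latter case it lies in $\ker\varphi$ because $\ell^*H=0$.
Thus $C$ and $C^*(\ell)$ are free with respect to $\varphi$.
The element $\ell+\ell^*$ has spectrum $[-2,2]$, and its distribution is the semicircle law.
Moreover, for $a\in C$ and $\zeta\in H^{\otimes n}$, the vector $a(\ell+\ell^*)\zeta$ equals $\lambda(a)\Omega\otimes\zeta$ up to a tensor of lower degree.
By induction on $n$, it follows that $\Omega$ is cyclic for $A$, so the GNS representation of $\varphi|_A$ is faithful.
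We conclude that $A$ is the reduced free product of $(C,\tau)$ and $C([-2,2])$ with the semicircle law, and Dykema's theorem completes the proof.
\end{proof}

\section{Summability and homotopy}
\label{sec:homotopy}

In this section we show that the obstruction can always be removed without changing the homotopy type.
We adjoin to $A$ new elements which are free to act as small compact operators, and we let them cancel the tails of the commutators.
All modules in this section have the form given by Lemma~\ref{lem:normal}(1).

\subsection{Finite rank commutators}

\begin{lem}
\label{lem:perturb}
Let $F$ and $T$ be bounded self-adjoint operators such that $F^2-1$ has finite rank and $[F,T]$ is compact.
For every $\varepsilon>0$ there is a compact self-adjoint operator $Q$ with $\|Q\|\leq\varepsilon$ such that $[F,T+Q]$ has finite rank.
If $F$ is odd and $T$ is even, then $Q$ can be chosen even.
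\end{lem}
\begin{proof}
The operator $Z:=\frac12(FTF-T)$ is compact and self-adjoint, and $T+Z=\frac12(T+FTF)$ commutes with $F$ up to finite rank.
Put $Q:=Z\,1_{[-\varepsilon,\varepsilon]}(Z)$. Then $Z-Q$ has finite rank, and $Q$ has the required properties.
\end{proof}

\begin{thm}
\label{thm:homotopy}
For every $A$ there are a separable unital $C^*$-algebra $A'\supset A$ and a dense $*$-subalgebra $\A\subset A'$ such that
\begin{enumerate}
\item the inclusion $A\subset A'$ is a homotopy equivalence;
\item every class in $K^*(A')$ has a representative $(\pi',H,F)$ such that $F=F^*$, and such that $F^2-1$ and $[F,\pi'(a)]$ have finite rank for all $a\in\A$.
\end{enumerate}
If $K^*(A)$ is countable, we may take $A'$ to be a split extension of $A$ by a type I ideal.
\end{thm}
\begin{proof}
Let $A'$ be the universal unital $C^*$-algebra generated by a unital copy of $A$ and self-adjoint contractions $c_1,c_2,\dots$.
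The endomorphisms which fix $A$ and send $c_n$ to $tc_n$, for $t\in[0,1]$, form a deformation retraction of $A'$ onto $A$. This proves (1).

The subalgebras $A_n:=C^*(A,c_1,\dots,c_n)$ have dense union.
We can therefore choose self-adjoint elements $b_n\in A_{n-1}$ such that every self-adjoint element of $A'$ is a cluster point of the sequence $(b_n)_n$.
Then the $*$-algebra $\A$ generated by $1$ and the elements
\[
a_n:=b_n+\tfrac1nc_n
\]
is dense in $A'$.

By (1), restriction is an isomorphism $K^*(A')\to K^*(A)$.
So it suffices to extend a given module $(\pi,H,F)$ over $A$ to a module $(\pi',H,F)$ over $A'$ for which each $[F,\pi'(a_n)]$ has finite rank.
By the universal property, we may choose any self-adjoint contractions as the operators $\pi'(c_n)$.
We choose them recursively, and they will all be compact (and even, in the even case).
Suppose that $\pi'(c_1),\dots,\pi'(c_{n-1})$ have been chosen.
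This determines $\pi'$ on $A_{n-1}$, and $T:=\pi'(b_n)$ lies in $\pi(A)+\K(H)$, so that $[F,T]$ is compact.
Let $Q$ be given by Lemma~\ref{lem:perturb} for $\varepsilon=\frac1n$, and put $\pi'(c_n):=nQ$.
Then $\pi'(a_n)=T+Q$ commutes with $F$ up to finite rank.
The resulting representation takes values in $\pi(A)+\K(H)$, so $(\pi',H,F)$ is a Fredholm module. This proves (2).

Now suppose that $K^*(A)$ is countable, and let $(\pi_n,H_n,F_n)$, $n\geq1$, represent all of its classes.
Let $\K_n$ denote the compact operators on $H_n$ if the $n$-th module is odd, and the even compact operators if it is even.
The $c_0$-direct sum $J:=\bigoplus_nC_0((0,1],\K_n)$ is of type I.
This time we define
\[
A':=\big\{\big(a,(\pi_n(a)+f_n)_n\big) : a\in A,\ (f_n)_n\in J\big\}\subset A\oplus\prod_nC\big([0,1],\B(H_n)\big) .
\]
This is a split extension of $A$ by $J$, and replacing $f_n(s)$ by $f_n(ts)$ gives a deformation retraction onto $A$.
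Evaluating the $n$-th coordinate at $1$ extends $\pi_n$ to a representation $\pi'_n$ of $A'$, and the modules $(\pi'_n,H_n,F_n)$ represent all of $K^*(A')$.

Let $\A$ be the $*$-algebra of those $b\in A'$ for which every $[F_n,\pi'_n(b)]$ has finite rank.
Given a self-adjoint $b\in A'$ and $\varepsilon>0$, Lemma~\ref{lem:perturb} provides $Q_n\in\K_n$ with $\|Q_n\|\leq\frac\varepsilon n$ such that $[F_n,\pi'_n(b)+Q_n]$ has finite rank.
The functions $f_n(s):=sQ_n$ define an element of $J$ of norm at most $\varepsilon$, and adding it to $b$ gives an element of $\A$.
Hence $\A$ is dense.
\end{proof}

\subsection{The degree of summability}

Following \cite{GM15}, the \emph{degree of summability} of a class is the infimum of those $p>0$ for which it has a representative that is $p$-summable over some dense subalgebra.
The odd (or even) degree of summability of $A$ is the supremum of the degrees of its odd (or even) classes.

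\begin{coro}
\label{coro:homotopy}
Uniform summability of $K$-homology is not invariant under homotopy equivalence.
The degree of summability is not invariant under homotopy equivalence, even among separable unital type I algebras.
\end{coro}
\begin{proof}
The algebras $A'$ of Theorem~\ref{thm:homotopy} have uniformly $p$-summable $K$-homology for every $p>0$, so both of their degrees of summability are zero.
For the first statement, we take for $A$ an algebra from Theorem~\ref{thm:typeI} or Theorem~\ref{thm:simple}.
For the second, we take $A=C(S^3)$, for which $A'$ can be chosen of type I.
Every non-zero class in $K^1(C(S^3))\simeq\Z$ has degree of summability at least $2$, by \cite[Proposition 3]{DV81} (see the proof of \cite[Lemma 6]{GM15}).
\end{proof}

\begin{thebibliography}{BHV08}

\bibitem[Arv77]{Arv77}
W.~Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

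\bibitem[BHV08]{BHV08}
B.~Bekka, P.~de la Harpe, and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[Ber75]{Ber75}
I.~D. Berg, \emph{On approximation of normal operators by weighted shifts}, Michigan Math. J. \textbf{21} (1975), 377--383.

\bibitem[Cal41]{Cal41}
J.~W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. \textbf{42} (1941), 839--873.

\bibitem[Con89]{Con89}
A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem[Con94]{Con94}
A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem[Dad05]{Dad05}
M.~Dadarlat, \emph{On the topology of the Kasparov groups and its applications}, J. Funct. Anal. \textbf{228} (2005), 394--418.

\bibitem[DGL26]{DGL26}
R.~J. Deeley, M.~Goffeng, and L.~Lorenzo, \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.

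\bibitem[DV81]{DV81}
R.~G. Douglas and D.~Voiculescu, \emph{On the smoothness of sphere extensions}, J. Operator Theory \textbf{6} (1981), 103--111.

\bibitem[Dyk99]{Dyk99}
K.~J. Dykema, \emph{Simplicity and the stable rank of some free product $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1--40.

\bibitem[EN18]{EN18}
H.~Emerson and B.~Nica, \emph{$K$-homological finiteness and hyperbolic groups}, J. Reine Angew. Math. \textbf{745} (2018), 189--229.

\bibitem[EL89]{EL89}
R.~Exel and T.~Loring, \emph{Almost commuting unitary matrices}, Proc. Amer. Math. Soc. \textbf{106} (1989), 913--915.

\bibitem[Ger22]{Ger22}
D.~M. Gerontogiannis, \emph{On finitely summable Fredholm modules from Smale spaces}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2112.02371.

\bibitem[GM15]{GM15}
M.~Goffeng and B.~Mesland, \emph{Spectral triples and finite summability on Cuntz--Krieger algebras}, Doc. Math. \textbf{20} (2015), 89--170.

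\bibitem[HR00]{HR00}
N.~Higson and J.~Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.

\bibitem[Kaz82]{Kaz82}
D.~Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem[Kum04]{Kum04}
A.~Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. \textbf{217} (2004), 275--289; arXiv:math/0108194.

\bibitem[Pim97]{Pim97}
M.~V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, Free probability theory, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., 1997, 189--212.

\bibitem[Pus11]{Pus11}
M.~Puschnigg, \emph{Finitely summable Fredholm modules over higher rank groups and lattices}, J. K-Theory \textbf{8} (2011), 223--239.

\bibitem[Rav12]{Rav12}
S.~Rave, \emph{On finitely summable $K$-homology}, Ph.D. thesis, Universit\"at M\"unster, 2012.

\bibitem[Shl98]{Shl98}
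D.~Shlyakhtenko, \emph{Some applications of freeness with amalgamation}, J. Reine Angew. Math. \textbf{500} (1998), 191--212.

\bibitem[Voi83]{Voi83}
D.~Voiculescu, \emph{Asymptotically commuting finite rank unitary operators without commuting approximants}, Acta Sci. Math. (Szeged) \textbf{45} (1983), 429--431.

\bibitem[Was91]{Was91}
S.~Wassermann, \emph{$C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. \textbf{134} (1991), 423--431.

\bibitem[WY20]{WY20}
R.~Willett and G.~Yu, \emph{Controlled $KK$-theory and a Milnor exact sequence}, arXiv:2011.10906.

\end{thebibliography}

\end{document}
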